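\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\lk}{\operatorname{lk}}
\newcommand{\fct}{\operatorname{fct}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\rchi}{\widetilde{\chi}}

\title{Shellability and the Cohen--Macaulay property for boolean
representable simplicial complexes of dimension at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\small
2020 Mathematics Subject Classification: 05E45, 05B35, 15B34, 52B22, 68Q17

\medskip

Keywords: simplicial complex, boolean representation, lattice,
shellability, Cohen--Macaulay complex, NP-completeness
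\end{center}

\begin{abstract}
Margolis, Rhodes and Silva characterized the shellable and the
sequentially Cohen--Macaulay boolean representable simplicial complexes
of dimension 2, and left higher dimensions open. It is shown that their
characterization extends to no dimension $d\geq3$, even for pure paving
complexes. In each such dimension the two classes differ, shellability
is NP-complete, the Cohen--Macaulay property can fail in any prescribed
finite set of prime characteristics, and the homotopy Cohen--Macaulay
property is undecidable.
\end{abstract}

\tableofcontents

\section{Introduction}

The complexes studied here come from Izhakian's notion of independence
for tropical matrices \cite{Izh}. For a matrix with entries 0 and 1 it
reads as follows: a set of $k$ columns is \emph{independent} if, for some
$k$ rows and some ordering of these rows and columns, the resulting
submatrix is lower triangular with 1's on the diagonal. The independent
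sets form a simplicial complex, and complexes of this form are called
\emph{boolean representable}. Izhakian and Rhodes proved that every
matroid is one \cite{IR}. The general theory is due to Rhodes and Silva
\cite{RS1,RS2}.

Matroids are shellable, and hence Cohen--Macaulay \cite{PB}. For boolean
representable complexes this may fail, but in dimension 2 the failure is
completely understood. The simple case was treated in \cite{RS2} and the
general case by Margolis, Rhodes and Silva \cite{MRS1}. Such a complex is
shellable if and only if it is sequentially Cohen--Macaulay, and this can
be read off, in polynomial time, from the connected components of a graph
defined by its flats. The problem of identifying the shellable and the
sequentially Cohen--Macaulay boolean representable complexes of dimension
at least 3 was left open in \cite{MRS1}.

We show that the picture changes as soon as the dimension reaches 3.
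The answer is a negative one: rather than giving a combinatorial
criterion, we prove that these complexes already contain the
difficulties of arbitrary 2-dimensional complexes. For arbitrary
complexes, shellability was proved NP-complete by Goaoc, Pat\'ak,
Pat\'akov\'a, Tancer and Wagner \cite{GPPTW}, using a theorem of
Hachimori \cite{Hac}. We rely on both results. They do not apply
directly, since their hard instances have dimension 2, where the boolean
representable case is easy.

Section 2 fixes terminology and states the results we quote.

In Section 3 we use the facets of a complex $K$ as elements of a lattice,
and so obtain a boolean representable complex $K^+$ of dimension one
higher. Under a density condition, $K^+$ is shellable or Cohen--Macaulay
exactly when $K$ is. The condition passes to $K^+$, so the construction
can be iterated.

In Section 4 we show how to achieve density in dimension 2 by adding a
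single vertex, while keeping control of shellability and of the homotopy
type.

Section 5 contains the main theorem and its consequences, and Section 6
gives examples, one of them on seven vertices. In summary, the following
hold for pure paving boolean representable complexes of every fixed
dimension $d\geq3$.
\begin{enumerate}
\item Deciding shellability is NP-complete, even among the complexes
that are Cohen--Macaulay over $\ZZ$ (Theorem \ref{np}). Unless
$\mathrm{P}=\mathrm{NP}$, no characterization can be checked in
polynomial time.
\item Some of them are Cohen--Macaulay over $\ZZ$ but not shellable
(Example \ref{dunce}).
\item The set of characteristics in which the Cohen--Macaulay property
fails can be any finite set of primes (Corollary \ref{primes}).
\item No algorithm decides the homotopy Cohen--Macaulay property
(Corollary \ref{undec}).
\end{enumerate}

\section{Preliminaries}

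\subsection{Simplicial complexes}

All sets are finite. A \emph{complex} on $E$ is a family $H\subseteq2^E$
which contains the singletons and is closed under taking subsets. Its
members are \emph{faces}, the maximal ones are \emph{facets}, and
$\fct H$ is the set of facets. The dimension of $H$ is
$\max\{|X|-1: X\in H\}$, and $H$ is \emph{pure} if all its facets have the
same size.

Let $P_k(E)$ be the family of subsets of $E$ with at most $k$ elements. A
complex $H$ of dimension $d$ is \emph{paving} if $P_d(E)\subseteq H$. It
is \emph{flag} if every set of pairwise adjacent vertices is a face. The
\emph{link} of a face $X$ is
$$\lk_HX=\{Y\in H: X\cap Y=\emptyset,\ X\cup Y\in H\}.$$
We write $X+p$ for $X\cup\{p\}$. For $p\notin E$, the \emph{cone} over
$H$ is $p*H=H\cup\{X+p:X\in H\}$. The reduced Euler characteristic is
denoted by $\rchi(H)$, and the barycentric subdivision, which is always
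flag, by $\sd H$.

\subsection{Boolean representations}

Let $\LL\subseteq2^E$ be closed under intersection and contain
$P_1(E)\cup\{E\}$. Then $\LL$ is a lattice. Let $M(\LL)$ be the
$\LL\times E$ matrix whose $(Z,e)$ entry is 0 if $e\in Z$ and 1
otherwise.

\begin{proposition}[{\cite[Proposition 4.2]{RS1}}]\label{chain}
The following conditions are equivalent for $X\subseteq E$:
\begin{itemize}
\item[(i)] $X$ is an independent set of columns of $M(\LL)$;
\item[(ii)] there are an enumeration $x_1,\ldots,x_k$ of $X$ and a chain
$Z_0\supset\cdots\supset Z_k$ in $\LL$ with
$x_i\in Z_{i-1}\setminus Z_i$ for every $i$.
\end{itemize}
\end{proposition}

\subsection{Shellable and Cohen--Macaulay complexes}

Let $H$ be pure of dimension $d$. A \emph{shelling} is an enumeration
$X_1,\ldots,X_t$ of $\fct H$ such that
$$2^{X_i}\cap\bigl(2^{X_1}\cup\cdots\cup2^{X_{i-1}}\bigr)$$
is pure of dimension $d-1$ for every $i\geq2$. The facet $X_i$ is
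\emph{spanning} if this intersection contains all its proper subsets.

Throughout, $R$ denotes $\ZZ$ or a field. We say that $H$ is
\emph{Cohen--Macaulay over $R$} if, for every face $X$ (including
$\emptyset$), the reduced homology of $\lk_HX$ with coefficients in $R$
vanishes in all degrees below $\dim\lk_HX$. It is \emph{homotopy
Cohen--Macaulay} if each $\lk_HX$ is $(\dim\lk_HX-1)$-connected. For pure
complexes, the nonpure shellability and the sequential Cohen--Macaulay
property considered in \cite{MRS1} reduce to shellability and the
Cohen--Macaulay property.

The following facts are standard, see \cite[Section 11]{Bj}.

\begin{proposition}\label{std}
\begin{itemize}
\item[(i)] Shellable implies homotopy Cohen--Macaulay, which implies
Cohen--Macaulay over $R$. Each of the three properties passes to links
and to cones.
\item[(ii)] Suppose that $A$ and $B$ have dimension $d$, that $A\cap B$
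has dimension $d-1$, and that all three are Cohen--Macaulay over $R$
(respectively homotopy Cohen--Macaulay). Then so is $A\cup B$.
\item[(iii)] A shellable complex of dimension $d$ is homotopy equivalent
to a wedge of $d$-spheres, one for each spanning facet of a shelling.
\end{itemize}
\end{proposition}

\subsection{Complexes of dimension 2}

Call a complex \emph{admissible} if it is connected, it is pure of
dimension 2, and the links of its vertices are connected. A complex is
admissible if and only if its barycentric subdivision is. For admissible
$J$, the only link which can violate the Cohen--Macaulay conditions is
$J$ itself. Hence
\begin{equation}\label{cm2}
\begin{array}{rcl}
J\mbox{ is Cohen--Macaulay over }R&\iff&H_1(J;R)=0,\\
J\mbox{ is homotopy Cohen--Macaulay}&\iff&\pi_1(J)=1.
\end{array}
\end{equation}

An \emph{elementary collapse} removes a nonempty face that is properly
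contained in exactly one face, together with that larger face. A complex
is \emph{collapsible} if elementary collapses reduce it to a vertex.

\begin{theorem}[\cite{Hac}]\label{hac}
The following conditions are equivalent for an admissible complex $J$:
\begin{itemize}
\item[(i)] some subdivision of $J$ is shellable;
\item[(ii)] $\sd^2J$ is shellable;
\item[(iii)] $J$ becomes collapsible after the removal of $\rchi(J)$
suitable triangles.
\end{itemize}
\end{theorem}

\begin{theorem}[\cite{GPPTW}]\label{hard}
From a 3-CNF formula $\varphi$ one can construct in polynomial time a
pure 2-dimensional complex $J_\varphi$ such that $\sd^2J_\varphi$ is
shellable if and only if $\varphi$ is satisfiable.
\end{theorem}

\section{From complexes to lattices}

Let $d\geq2$ and let $K$ be a pure complex of dimension $d-1$ on $V$. Its
facets have $d$ elements. Take a new vertex $p$, write $E=V+p$, and define
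$$\LL(K)=P_{d-1}(E)\cup\fct K\cup\{E\},$$
$$K^+=P_d(E)\cup\{X\subseteq E: |X|=d+1\mbox{ and $X$ contains a facet
of }K\}.$$
Two distinct facets share at most $d-1$ vertices, so $\LL(K)$ is closed
under intersection. Lattices of this shape are the usual source of paving
boolean representable complexes, see \cite{RS2,MRS2}. We include the
verification.

\begin{lemma}\label{rep}
$M(\LL(K))$ is a boolean representation of $K^+$.
\end{lemma}

\begin{proof}
A nonempty $X\in K^+$ has an enumeration $x_1,\ldots,x_k$ with
$\{x_2,\ldots,x_k\}\in\LL(K)$. The sets $Z_0=E$ and
$Z_i=\{x_{i+1},\ldots,x_k\}$ $(i\geq1)$ then satisfy Proposition
\ref{chain}(ii).

Conversely, take an enumeration and a chain as in Proposition
\ref{chain}(ii), with $k\geq1$. Then $\{x_2,\ldots,x_k\}\subseteq Z_1\neq
E$. Hence $k\leq d+1$, and equality forces
$\{x_2,\ldots,x_k\}=Z_1\in\fct K$. Thus $X\in K^+$.
\end{proof}

Every facet of $K$ is extended in $K^+$ by every vertex outside it, and
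not only by $p$. To control the extensions inside $V$, we call $K$
\emph{dense} if $|V|\geq d+1$ and:
\begin{itemize}
\item[(D1)] $P_{d-1}(V)\subseteq K$;
\item[(D2)] there is some $q\in V$ such that every $(d+1)$-subset of $V$
containing $q$ contains a facet of $K$.
\end{itemize}

\begin{lemma}\label{dense}
Let $K$ be dense of dimension $d-1$, and let $D=K^+\cap2^V$. Then:
\begin{itemize}
\item[(i)] $D$ is pure of dimension $d$ and shellable;
\item[(ii)] $\lk_{K^+}\{p\}=K$, $\;K^+=D\cup(p*K)$ and
$D\cap(p*K)=K$;
\item[(iii)] $K^+$ is pure of dimension $d$, paving and dense.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By (D2), $D$ contains the cone $C=q*P_d(V\setminus\{q\})$. Since
$|V|\geq d+1$, this cone is pure of dimension $d$. It is shellable because
the skeleta of a simplex are shellable. Moreover $P_d(V)\subseteq C$. The
members of $D\setminus C$ are therefore $(d+1)$-sets whose proper subsets
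all lie in $C$, and they may be appended in any order to a shelling of
$C$.

(ii) Let $Y\subseteq V$. If $|Y|\leq d-1$, then $Y+p\in K^+$, and $Y\in K$
by (D1). If $|Y|=d$, then $Y+p$ contains a facet of $K$ if and only if
$Y\in\fct K$. If $|Y|>d$, then $Y+p\notin K^+$ and $Y\notin K$. This
proves the first equality. The other two follow, since $K\subseteq
P_d(V)\subseteq D$.

(iii) Purity follows from (i) and (ii). We have $|E|\geq d+2$ and
$P_d(E)\subseteq K^+$, so $K^+$ is paving and satisfies (D1). Finally, a
$(d+2)$-subset of $E$ containing $q$ contains a $(d+1)$-subset of $V$
containing $q$, and this is a facet of $K^+$. Hence $K^+$ satisfies (D2).
\end{proof}

\begin{proposition}\label{lift}
Let $K$ be dense, and let $\mathcal P$ be one of the properties:
shellable, homotopy Cohen--Macaulay, Cohen--Macaulay over $R$. Then the
following conditions are equivalent:
\begin{itemize}
\item[(i)] $K^+$ satisfies $\mathcal P$;
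\item[(ii)] $K$ satisfies $\mathcal P$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) $\Rightarrow$ (ii). By Lemma \ref{dense}(ii), $K$ is a link in $K^+$.
Apply Proposition \ref{std}(i).

(ii) $\Rightarrow$ (i). For the two Cohen--Macaulay properties, apply
Proposition \ref{std}(ii) to $D$ and $p*K$. Its hypotheses hold by Lemma
\ref{dense} and Proposition \ref{std}(i).

For shellability we use the shedding argument of Provan and Billera
\cite{PB}. Let $Y_1,\ldots,Y_t$ be a shelling of $K$. List the facets of
$D$ in a shelling order, followed by $Y_1+p,\ldots,Y_t+p$. The simplex
$2^{Y_1+p}$ meets the earlier ones in $2^{Y_1}$. For $i\geq2$, the simplex
$2^{Y_i+p}$ meets the earlier ones in
$$2^{Y_i}\cup(p*I_i),\qquad\mbox{where }
I_i=2^{Y_i}\cap\bigl(2^{Y_1}\cup\cdots\cup2^{Y_{i-1}}\bigr).$$
Since $I_i$ is pure of dimension $d-2$, each of these intersections is
pure of dimension $d-1$. We have obtained a shelling of $K^+$.
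\end{proof}

\section{Dense completions}

Let $J$ be an admissible flag complex on $U$. Fix a spanning tree $T$ of
its graph. Let $G$ be the graph on $U$ whose edges are those of $T$,
together with all the 2-subsets of $U$ which are \emph{not} edges of $J$.
Take a new vertex $q$ and define
$$\widehat J=J\cup(q*G).$$
The non-edges will provide density, and the tree will keep the homotopy
type unchanged.

\begin{lemma}\label{comp}
Let $J$ be an admissible flag complex. Then:
\begin{itemize}
\item[(i)] the inclusion $J\to\widehat J$ is a homotopy equivalence;
\item[(ii)] $\widehat J$ is admissible;
\item[(iii)] $\widehat J$ is dense.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Both $q*G$ and $J\cap(q*G)=T$ are contractible. Hence $q*G$
deformation retracts onto $T$, and so $\widehat J$ deformation retracts
onto $J$.

(ii) The graph $G$ is connected, since it contains $T$. Thus $\widehat J$
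is connected and pure, and the link of $q$ is connected. The link of
$u\in U$ is the union of $\lk_J\{u\}$ with the star formed by the edges
$qv$ for $uv\in G$. Both graphs are connected, and they share every
neighbour of $u$ in $T$.

(iii) The vertex set $U+q$ has at least four elements. Every 2-subset of
$U$ lies in $J$ or in $G$, and every pair $qu$ lies in $q*G$, so (D1)
holds. Let $Y$ be a 3-subset of $U$. If $Y$ contains a non-edge $uv$ of
$J$, then $Y+q$ contains the facet $quv$. Otherwise $Y\in J$, because $J$
is flag. Hence (D2) holds.
\end{proof}

A shelling of $\widehat J$ need not restrict to a shelling of $J$. It
does retain enough information for Theorem \ref{hac} to apply.

\begin{proposition}\label{shell}
Let $J$ be an admissible flag complex.
\begin{itemize}
\item[(i)] If $J$ is shellable, so is $\widehat J$.
\item[(ii)] If $\widehat J$ is shellable, then $J$ becomes collapsible
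after the removal of $\rchi(J)$ suitable triangles.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Begin with a shelling of $J$. Order the edges of $T$ so that every
initial segment forms a tree, and append the corresponding triangles
$quv$. The first of them meets $J$ in an edge. For each later one, exactly
one end of $uv$, say $u$, lies on an earlier edge of $T$. The triangle
then meets the preceding complex in the two edges $uv$ and $qu$.

At this point all the edges $qu$ are present. Append the triangles $quv$,
for $uv$ a non-edge of $J$, in any order. Each meets the preceding complex
in the two edges $qu$ and $qv$. This gives a shelling of $\widehat J$.

(ii) Fix a shelling of $\widehat J$ and let $S$ be its set of spanning
triangles. By Proposition \ref{std}(iii) and Lemma \ref{comp}(i),
\begin{equation}\label{count}
|S|=\rchi(J)=\dim H_2(J;\mathbb Q).
\end{equation}
Each triangle $X\notin S$ has an edge $e_X$ which lies in no earlier
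triangle of the shelling. Go through the triangles $X$ of $J\setminus S$
in reverse shelling order, removing $X$ and $e_X$ at each step. When $X$
is reached, all the other remaining triangles are earlier than $X$, so
none contains $e_X$. Each step is therefore an elementary collapse, and
$J\setminus S$ collapses onto a graph $\Gamma$. This graph is connected,
because $J\setminus S$ contains the graph of $J$.

In particular $H_2(J\setminus S;\mathbb Q)=0$. Removing one triangle
lowers the second Betti number by at most one, so (\ref{count}) gives
$|S\cap J|\geq|S|$. Thus $S\subseteq J$, and
$$\rchi(\Gamma)=\rchi(J)-|S|=0.$$
Hence $\Gamma$ is a tree and $J\setminus S$ is collapsible.
\end{proof}

We shall also need to know that admissibility does not restrict the
homotopy type.

\begin{lemma}\label{adm}
Given a connected complex $J_0$ of dimension 2, one can construct an
admissible complex $J\supseteq J_0$ which is homotopy equivalent to
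$J_0$.
\end{lemma}

\begin{proof}
To each edge lying in no triangle, attach a triangle with a new vertex.
The complex is now pure. If the link of a vertex $v$ is disconnected,
choose $u$ and $w$ in different components of it, and add a new vertex $c$
and the triangles $uvc$ and $vwc$. The link of $c$ is a path, the link of
$v$ loses a component, and no other link gains one. After finitely many
steps all vertex links are connected. Every step glues a disc along an arc
of its boundary, and so preserves the homotopy type.
\end{proof}

\section{Dimension three and higher}

\begin{theorem}\label{main}
Fix $d\geq3$. From an admissible complex $J$ one can construct in
polynomial time a pure paving complex $B_d(J)$ of dimension $d$, together
with a boolean representation of it, such that:
\begin{itemize}
\item[(i)] $B_d(J)$ is shellable if and only if $\sd^2J$ is shellable;
\item[(ii)] $B_d(J)$ is Cohen--Macaulay over $R$ if and only if
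$H_1(J;R)=0$;
\item[(iii)] $B_d(J)$ is homotopy Cohen--Macaulay if and only if $J$ is
simply connected.
\end{itemize}
\end{theorem}

\begin{proof}
The complex $J'=\sd^2J$ is admissible and flag. Define
$$K_2=\widehat{J'},\qquad K_{j+1}=(K_j)^+\quad(j\geq2),\qquad
B_d(J)=K_d.$$
By Lemmas \ref{comp}(iii) and \ref{dense}(iii), each $K_j$ is pure of
dimension $j$, paving and dense. Since $d\geq3$, Lemma \ref{rep} shows
that $M(\LL(K_{d-1}))$ represents $K_d$. If $J'$ has $n$ vertices, then
$K_d$ has $n+d-1$, and the construction only involves vertex sets of size
at most $d+1$. It therefore takes polynomial time.

By Proposition \ref{lift}, it suffices to prove the three equivalences
with $K_2$ in place of $K_d$.

(i) If $J'$ is shellable, so is $K_2$, by Proposition \ref{shell}(i).
Conversely, suppose that $K_2$ is shellable. By Proposition
\ref{shell}(ii) and Theorem \ref{hac} applied to $J'$, some subdivision of
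$J'$ is shellable. This is also a subdivision of $J$. Theorem \ref{hac}
applied to $J$ now shows that $\sd^2J$ is shellable.

(ii) and (iii). By Lemma \ref{comp}, $K_2$ is admissible and homotopy
equivalent to $J$. Apply (\ref{cm2}).
\end{proof}

In the next result, a complex may be given either by its list of facets
or by a boolean representation.

\begin{theorem}\label{np}
For every fixed $d\geq3$, deciding whether a pure paving boolean
representable complex of dimension $d$ is shellable is NP-complete. It
remains so for complexes that are Cohen--Macaulay over $\ZZ$.
\end{theorem}

\begin{proof}
As $d$ is fixed, the facets can be listed in polynomial time from a
representation. A shelling can be verified in polynomial time, so the
problem is in NP.

We first fix a negative instance. Zeeman's dunce hat \cite{Zee} is
contractible and has a triangulation in which every edge lies in at least
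two triangles. Let $N$ be an admissible complex obtained from it by Lemma
\ref{adm}. Then $N$ is contractible, so $\rchi(N)=0$. No sequence of
collapses of $N$ can remove a first triangle of the dunce hat, so $N$ is
not collapsible. By Theorem \ref{hac}, $\sd^2N$ is not shellable.

Given a 3-CNF formula $\varphi$, construct $J_\varphi$ as in Theorem
\ref{hard}. Test whether $J_\varphi$ is admissible and
$H_1(J_\varphi;\ZZ)=0$; this takes polynomial time \cite{KB}. If so, put
$J=J_\varphi$. If not, $\sd^2J_\varphi$ is not shellable by Proposition
\ref{std}(i), and we put $J=N$. In both cases Theorem \ref{main} shows
that $B_d(J)$ is Cohen--Macaulay over $\ZZ$, and that it is shellable if
and only if $\varphi$ is satisfiable.
\end{proof}

\begin{corollary}\label{primes}
Let $d\geq3$ and let $\Pi$ be a finite set of primes. There is a pure
paving boolean representable complex of dimension $d$ which is
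Cohen--Macaulay over a field $F$ if and only if the characteristic of $F$
is not in $\Pi$.
\end{corollary}

\begin{proof}
Let $m$ be the product of the primes in $\Pi$. Triangulate the
presentation complex of $\langle a\mid a^m\rangle$ and apply Lemma
\ref{adm}. The resulting complex $J$ has $H_1(J;F)=F/mF$. Now use Theorem
\ref{main}(ii).
\end{proof}

The fundamental group of a connected boolean representable complex is
free \cite{MRS1}. The next result shows how far this is from holding for
links.

\begin{corollary}\label{undec}
For every fixed $d\geq3$, no algorithm decides whether a pure paving
boolean representable complex of dimension $d$ is homotopy
Cohen--Macaulay.
\end{corollary}

\begin{proof}
From a finite group presentation, Lemma \ref{adm} effectively produces an
admissible complex $J$ with that fundamental group. By Theorem
\ref{main}(iii), $B_d(J)$ is homotopy Cohen--Macaulay if and only if the
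group is trivial. This is undecidable by the Adian--Rabin theorem
\cite{Rab}.
\end{proof}

\section{Examples}

When a complex is already dense, neither subdivision nor completion is
needed. This happens for the triangulation of the real projective plane
used by Reisner \cite{Rei}. We omit braces and commas when writing sets.

\begin{example}\label{seven}
Let $H$ be the complex on $\{1,\ldots,7\}$ whose facets are the fifteen
4-subsets of $V=\{1,\ldots,6\}$ and the ten sets $Y+7$, where $Y$ is one
of
\begin{equation}\label{rp}
123,\ 124,\ 135,\ 146,\ 156,\ 236,\ 245,\ 256,\ 345,\ 346.
\end{equation}
Then $H$ is a pure paving boolean representable complex of dimension 3.
It is Cohen--Macaulay over a field if and only if the characteristic is
not 2, and it is not shellable.
\end{example}

Indeed, the triangles (\ref{rp}) form a triangulation $K$ of the real
projective plane in which every vertex link is a 5-cycle. In particular
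(D1) holds. Any three vertices of a 5-cycle include two adjacent ones, so
every 4-subset of $V$ contains a triangle of $K$. Thus $K$ is dense and
$H=K^+$. Since $H_1(K;F)=F/2F$ for every field $F$, the claims follow from
Lemmas \ref{rep} and \ref{dense}, Propositions \ref{lift} and
\ref{std}(i), and (\ref{cm2}).

\begin{example}\label{dunce}
For every $d\geq3$ there is a pure paving boolean representable complex
of dimension $d$ which is homotopy Cohen--Macaulay, hence sequentially
Cohen--Macaulay over $\ZZ$ and over every field, but not shellable.
\end{example}

Indeed, the admissible complex $N$ from the proof of Theorem \ref{np} is
contractible, and $\sd^2N$ is not shellable. By Theorem \ref{main},
$B_d(N)$ has the stated properties.

\end{document}
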